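\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\lcs}{\textsc{Largest Convex Subset}\xspace}
\newcommand{\lecs}{\textsc{Largest Empty Convex Subset}\xspace}
\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\medskip}

\title{Approximating Erd\H{o}s--Szekeres Problems in Space\\ and Independent Sets in Semialgebraic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

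\begin{document}
\maketitle

\begin{abstract}
For every $\varepsilon>0$, we show how to find in polynomial time, among $n$ points of $\R^3$, a subset in convex position of size $\Omega(\OPT^{1-\varepsilon})$. For points in general position, we get the same guarantee for empty convex subsets. Knauer and Werner asked in 2011 for a nontrivial approximation algorithm for these two problems, and the best known factor had remained $n^{1-o(1)}$. In $\R^d$, we find $\Omega(\OPT^{1/\lfloor d/2\rfloor-\varepsilon})$ points in convex position.

The last result comes from a framework that applies to all semialgebraic graphs. If the vertices are points of $\R^d$ and adjacency is defined by a bounded number of polynomial inequalities of bounded degree, then an independent set, or a clique, of size $\Omega(\OPT^{1/d-\varepsilon})$ can be found in polynomial time. We prove that the exponent $1/d$ is optimal in every dimension, unless the Exponential Time Hypothesis fails.
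\end{abstract}

\section{Introduction}

A subset $A$ of a finite set $P\subset\R^d$ is \emph{convex}, or \emph{in convex position}, if all its points are vertices of its convex hull. It is \emph{empty convex} if, in addition, its convex hull contains no other point of $P$. Erd\H{o}s and Szekeres~\cite{ES35} proved that any $n$ points in general position in the plane have a convex subset of size $\Omega(\log n)$. A given point set may of course have much larger ones. We call \lcs and \lecs the problems of finding such subsets of maximum size. Throughout, $n$ is the number of input points or vertices, and $\OPT$ is the optimum value.

In the plane, dynamic programming solves both problems in polynomial time~\cite{CK80,AR85}. In $\R^3$, both are NP-hard~\cite{KW11}, and the second is W[1]-hard in the solution size~\cite{GK13}. Knauer and Werner~\cite{KW11} observed that an approximation factor of order $n/\log n$ is easy to get. They singled out the design of a better approximation algorithm for these two problems, possibly with a constant factor, as their main open question.

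Progress has so far required assumptions on the input. Dumitrescu and T\'oth~\cite{DT22} gave an approximation algorithm for \lcs on point sets of $\R^3$ with small spread, and asked again about arbitrary point sets. A recent extension of their work~\cite{Restricted26} still reports $O(n/\log n)$ as the best factor without such a restriction. Ramsey-type theorems alone cannot do much better, since some $n$-point sets in general position in $\R^d$ only have convex subsets of size $O(\log^{d-1}n)$~\cite{KV03}.

As we will see, \lcs is a special case of \mis in \emph{semialgebraic graphs}. These have points of $\R^d$ as vertices, and their edges are determined by the signs of boundedly many polynomials of bounded degree. They include the intersection graphs of balls, boxes, segments or simplices in any fixed dimension, as well as their complements. Semialgebraic graphs have a clique or an independent set of polynomial size~\cite{APPRS05}. Constructive statements of this kind lead to $n^{1-\delta}$-approximation algorithms~\cite{BTTW20}, for a small $\delta$ depending on the polynomials. Such a factor says nothing when $\OPT\le n^{1-\delta}$.

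Better guarantees are known in particular cases. Agarwal and Mustafa~\cite{AM06} find about $\OPT^{1/2}$ disjoint segments in the plane. Fox and Pach~\cite{FP11} get an $n^\varepsilon$-approximation for plane curves that pairwise intersect a bounded number of times. Dreier, M\"ahlmann, and Siebertz~\cite{DMS26} find an independent set of size $\OPT^{1/h}$ in graphs of half-graph index $h$, a parameter that is already unbounded on interval graphs. To our knowledge, no polynomial-time algorithm was known to find a solution of size $\OPT^{\Omega(1)}$ in all semialgebraic graphs.

\paragraph*{Contributions and techniques}

We first answer the question of Knauer and Werner, by bringing the approximation factor down from $n^{1-o(1)}$ to $O(\OPT^\varepsilon)$.

\begin{theorem}\label{thm:three}
For every $\varepsilon>0$, \lcs and \lecs admit polynomial-time algorithms that return a solution of size $\Omega(\OPT^{1-\varepsilon})$ on point sets in general position in $\R^3$.
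\end{theorem}

Consider the convex hull of a constant-size random sample of an optimum solution, and group the other points of that solution by the set of facets they see. Every group is small. Among the groups that see few facets, each interferes with a bounded number of others. A proper coloring of this conflict graph thus yields many groups that do not interfere, and that hold together a constant fraction of the solution. We then recurse within these groups.

This scheme (a balanced partition, a coloring of its bounded-degree conflict graph, and a recursion within one color class) was used by Berg\'e, Bonnet, D\'epr\'es, and Watrigant~\cite{BBDW23} to $n^\varepsilon$-approximate \mis on graphs of bounded twin-width given with a contraction sequence. There, the partition is computed from the input. Here, only the unknown solution has a good partition, which we have to guess. Guessing at each of the $\Theta(\log\OPT)$ levels would take quasipolynomial time. We show that each subproblem can be described by a bounded number of input points, whatever its depth, so dynamic programming applies. Dynamic programming over regions of small complexity is classical for planar packing problems; see for instance~\cite{AHW19}.

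\medskip

In higher dimension, the description of a subproblem does grow with its depth. We let it grow for $L$ levels, and then restrict the subproblem to a single simplex of a suitable linearization. This loses a factor polynomial in $L$, which is negligible against the gain, exponential in $L$, made in the meantime. With the polynomial partitions of Guth and Katz~\cite{GK15}, we get the following.

\begin{theorem}\label{thm:semi}
For all integers $d,t\ge1$ and every $\varepsilon>0$, there is a polynomial-time algorithm that, given a semialgebraic graph of complexity $t$ in $\R^d$, returns an independent set of size $\Omega(\OPT^{1/d-\varepsilon})$.
\end{theorem}

The exponent does not depend on $t$. In Section~\ref{sec:general} we extend Theorem~\ref{thm:semi} to every hereditary property closed under substitution, such as being complete, perfect, or acyclic. Feeding the same framework with the shallow partitions of Matou\v{s}ek~\cite{Mat92}, we handle convex position in every dimension.

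\begin{theorem}\label{thm:convex}
For every $d\ge3$ and $\varepsilon>0$, there is a polynomial-time algorithm that, given a finite point set in $\R^d$, returns a convex subset of size $\Omega(\OPT^{1/\lfloor d/2\rfloor-\varepsilon})$.
\end{theorem}

Theorem~\ref{thm:convex} does not assume general position. For $d=3$, it thus removes that assumption from the first half of Theorem~\ref{thm:three}. We finally show that Theorem~\ref{thm:semi} is tight under the Exponential Time Hypothesis (ETH)~\cite{IPZ01}.

\begin{theorem}\label{thm:hard}
Let $d\ge2$ and $\varepsilon>0$. Consider the graphs whose vertices are points of $\Q^d$, where $x$ and $y$ are adjacent if and only if $0<|x_j-y_j|<1/2$ for some coordinate $j$. Unless the ETH fails, no polynomial-time algorithm finds an independent set of size $\Omega(\OPT^{1/d+\varepsilon})$ in these graphs, even given the points.
\end{theorem}

We use a $d$-ary version of the reduction of Dinur and Manurangsi~\cite{DM18} for binary constraint satisfaction, and the case $d=2$ essentially follows from their theorem. For larger $d$, it is not enough that few pairs of local assignments agree. We show that the agreeing pairs form a graph all of whose subgraphs are sparse.

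\begin{table}[h!]
\centering\small
\begin{tabular}{lccc}
\toprule
Problem & previous factor & new factor & lower bound\\
\midrule
convex subset in $\R^3$ & $n^{1-o(1)}$ & \fbox{$\OPT^{\varepsilon}$} & NP-hard\\[2pt]
empty convex subset in $\R^3$ & $n^{1-o(1)}$ & \fbox{$\OPT^{\varepsilon}$} & NP-hard\\[2pt]
convex subset in $\R^d$ & $n^{1-o(1)}$ & \fbox{$\OPT^{1-1/\lfloor d/2\rfloor+\varepsilon}$} & NP-hard\\[2pt]
semialgebraic independent set in $\R^d$ & $n^{1-\delta}$ & \fbox{$\OPT^{1-1/d+\varepsilon}$} & \fbox{$\OPT^{1-1/d-\varepsilon}$}\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximation factors, up to constants. Framed entries are proven here, for every $\varepsilon>0$. The algorithm of the second row assumes general position, and the last lower bound assumes the ETH.}
\label{tab}
\end{table}

Table~\ref{tab} collects these results. All our algorithms are deterministic, but the degree of their running time is a large constant depending on $d$, $t$, and $\varepsilon$. We do not obtain a constant-factor approximation in $\R^3$, nor do we rule one out. We also do not know if the exponent of Theorem~\ref{thm:convex} is optimal for $d\ge4$, or if a solution of size $\OPT^{\Omega(1)}$ can be found in all graphs of bounded VC-dimension.

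\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$, and $\alpha(G)$ for the independence number of a graph $G$. Logarithms are in base 2 by default. The parameters $d,t,\varepsilon$ are constants, with $\varepsilon<1$, and the asymptotic notation may depend on them. Inputs consist of rational numbers written in binary.

\subsection{Handled problems}

\problem{\lcs}{A finite set $P\subset\Q^d$.}{A largest $A\subseteq P$ such that no $q\in A$ lies in $\conv(A\setminus\{q\})$.}

\problem{\lecs}{A finite set $P\subset\Q^d$.}{A largest $A\subseteq P$ such that no $q\in P$ lies in $\conv(A\setminus\{q\})$.}

In both problems, every subset of a feasible set is feasible. A point set in $\R^d$ is in \emph{general position} if no hyperplane contains $d+1$ of its points.

A \emph{semialgebraic digraph of complexity $t$ in $\R^d$} is given by a finite vertex set $V\subset\Q^d$, rational polynomials $f_1,\dots,f_t$ in $2d$ variables and of degree at most $t$, and a Boolean function $\Phi$. There is an arc from $x$ to $y\ne x$ when $\Phi(f_1(x,y)\ge0,\dots,f_t(x,y)\ge0)$ holds. It is a \emph{semialgebraic graph} if this relation is symmetric on $V$. Our algorithms receive this representation.

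Two disjoint vertex sets $X,Y$ are \emph{anticomplete} if there is no edge between them. They are \emph{homogeneous} if all or none of the arcs from $X$ to $Y$ are present, and likewise from $Y$ to $X$.

\subsection{Semialgebraic sets}

A subset of $\R^d$ has \emph{complexity at most $T$} if it is a Boolean combination of at most $T$ sets $\{f\ge0\}$, where $f$ is a real polynomial of degree at most $T$. Its intersection with a finite set $V$ is called a \emph{$T$-simple} subset of $V$. The projections and the connected components of a set of complexity at most $T$ have complexity bounded by a function of $d$ and $T$~\cite{BPR06}.

The \emph{traces} of a finite set $V\subset\Q^D$ are its intersections with closed halfspaces. There are $O(|V|^{D+1})$ of them. For fixed $D$, they can be listed in polynomial time: add the points one by one, and test the two extensions of each trace by linear programming. This also provides, for each trace, a rational halfspace that realizes it and whose boundary avoids $V$.

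\begin{lemma}\label{lem:perturb}
Fix $d,E\ge1$, and let $M=\binom{E+d}{d}$. Given a finite set $V\subset\Q^d$ and a rational $\xi>0$, one can in polynomial time move each point by at most $\xi$ in each coordinate, so that the points stay distinct and no nonzero polynomial of degree at most $E$ vanishes on $M$ of them.
\end{lemma}
\begin{proof}
Associate to a point the vector of the values of the $M$ monomials of degree at most $E$. We place the points in turn, so that the vectors of any $M$ or fewer placed points are linearly independent. For each set of fewer than $M$ placed points, compute a nonzero polynomial of degree at most $E$ vanishing on it. It suffices to place the next point where none of these polynomials vanishes. Their product has degree at most $E(|V|+1)^M$. Hence any grid with more than that many values per coordinate contains a suitable position, and we search such a grid around the original point.
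\end{proof}

\subsection{Balanced partitions with few crossings}

We use two partition theorems, in the analysis only. The first is due to Guth and Katz~\cite{GK15}, with bounds on the number of cells by Warren~\cite{War68} and by Barone and Basu~\cite{BB12}; see~\cite{AMS13}. We denote by $Z(f)$ the real zero set of $f$.

\begin{theorem}[\cite{GK15,War68,BB12}]\label{thm:poly}
For all $d,t$, there is $C\ge1$ with the following property. For every finite $I\subset\R^d$ and $1<r\le|I|$, there is a nonzero polynomial $g$ of degree at most $Cr^{1/d}$ such that
\begin{itemize}
\item $\R^d\setminus Z(g)$ has at most $Cr$ connected components, called \emph{cells},
\item each cell contains at most $|I|/r$ points of $I$, and
\item for each nonzero polynomial $f$ of degree at most $t$, $Z(f)$ meets at most $Cr^{1-1/d}$ cells.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{Mat92}]\label{thm:shallow}
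For every $d\ge2$, there is $C\ge1$ with the following property. For every set $S$ of $k$ points in general position in $\R^d$ and $2\le r\le k/2$, there are a partition $S_1,\dots,S_m$ of $S$ and (possibly unbounded) simplices $\sigma_j\supseteq S_j$ such that
\begin{itemize}
\item $k/(Cr)\le|S_j|\le Ck/r$ for every $j\in[m]$, and
\item each hyperplane that avoids $S$ and has at most $k/r$ points of $S$ on one of its sides meets at most $Cr^{1-1/\lfloor d/2\rfloor}\log r$ of the simplices.
\end{itemize}
\end{theorem}

In both cases, we will know that each single vertex conflicts with few parts. The next lemma then selects many parts without conflicts.

\begin{lemma}\label{lem:select}
Let $I_1,\dots,I_m$ be disjoint nonempty finite sets, and $\Delta\ge1$. Suppose that each of their elements $y$ comes with a set $\mathrm{cr}(y)\subseteq[m]$ of size at most $\Delta$. Then there is $J\subseteq[m]$ with $|J|\ge m/(8\Delta)$ such that, for every $j\in J$, at least half of the elements $y\in I_j$ satisfy $\mathrm{cr}(y)\cap J\subseteq\{j\}$.
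\end{lemma}
\begin{proof}
Pick each index independently with probability $1/(4\Delta)$. Say that $y\in I_j$ \emph{fails} if some index of $\mathrm{cr}(y)\setminus\{j\}$ is picked. Given that $j$ is picked, this has probability at most $1/4$. By Markov's inequality, at most half of $I_j$ then fails with probability at least $1/2$. Let $J$ be the set of picked indices for which this happens. Its expected size is at least $m/(8\Delta)$.
\end{proof}

\section{Approximation algorithms in three dimensions}\label{sec:three}

We prove Theorem~\ref{thm:three} for both problems at once, and \emph{feasible} refers to the problem at hand. In this section, $P\subset\Q^3$ is in general position. We may assume $\OPT\ge4$, as smaller optima are found by exhaustive search.

\subsection{Gluing local solutions}

Let $B\subseteq P$ be feasible, with $|B|\ge4$. The polytope $\conv B$ has $2|B|-4$ triangular facets, which we call the facets of $B$. Each is \emph{adjacent} to (that is, shares an edge with) exactly three others. A point $x\in\R^3$ \emph{sees} a facet if it lies strictly on the outer side of its plane. The set $\vis_B(x)$ of facets seen by $x$ is empty if and only if $x\in\conv B$. It is well known to be connected for the adjacency relation. (By polarity, it corresponds to the vertices of a polytope that lie in an open halfspace.)

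For a set $\F$ of facets, let $\partial\F$ be the set of facets outside $\F$ that are adjacent to a facet of $\F$. Two sets of facets $\F,\F'$ are \emph{separated} if $\F'$ is disjoint from $\F\cup\partial\F$. We set
\[
U(B,\F):=\{x\in P:\ \emptyset\ne\vis_B(x)\subseteq\F\}.
\]
By connectivity, this is the set of points of $P$ that see some facet of $\F$ and no facet of $\partial\F$.

\begin{lemma}\label{lem:segment}
Let $x,y\in\R^3$ see no facet of $\partial\F$, and let $x$ see a facet of $\F$. If the segment $[x,y]$ avoids $\conv B$, then $\emptyset\ne\vis_B(y)\subseteq\F$.
\end{lemma}
\begin{proof}
Each point of the segment sees a nonempty connected set of facets that avoids $\partial\F$. Thus it sees a facet in $\F$ or a facet outside $\F$, but not both. These two conditions are open, and the segment is connected. Hence $y$ satisfies the same one as $x$.
\end{proof}

Separated regions of the boundary of $\conv B$ can be extended independently of one another.

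\begin{lemma}\label{lem:glue}
Let $\F_1,\dots,\F_s$ be pairwise separated sets of facets of a feasible set $B$. For each $j\in[s]$, let $B_j\subseteq B$ contain the vertices of all the facets of $\F_j$, and let $A_j\subseteq U(B,\F_j)$ be such that $B_j\cup A_j$ is feasible. Then $A:=B\cup A_1\cup\dots\cup A_s$ is feasible.
\end{lemma}
\begin{proof}
Let $Q=\conv B$. We first show, without using that the sets $B_j\cup A_j$ are feasible, that
\begin{equation}\label{eq:hull}
\text{each } x\in(\conv A)\setminus Q \text{ satisfies } \vis_B(x)\subseteq\F_j \text{ and } x\in\conv(B_j\cup A_j) \text{ for some } j.
\end{equation}

\textbf{The shape of $\conv A$.}
Let $K_j=\conv(B\cup A_j)$. The points that see no facet outside $\F_j$ form a convex set, which therefore contains $K_j$. Take $x\in K_i\setminus Q$ and $y\in K_j\setminus Q$ with $i\ne j$. By Lemma~\ref{lem:segment} applied to $\F_i$, the segment $[x,y]$ contains a point $z\in Q$. Then $[x,z]\subseteq K_i$ and $[z,y]\subseteq K_j$. It follows that $Q\cup K_1\cup\dots\cup K_s$ is convex, and so equals $\conv A$.

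Now let $x\in K_j\setminus Q$. It lies on a segment $[y,a]$ with $y\in Q$ and $a\in\conv A_j$. Let $z$ be the point of $Q\cap[y,a]$ closest to $a$, so that $x\in[z,a]$. Some facet $F$ is seen by points of $[z,a]$ arbitrarily close to $z$. These points are in $K_j$, so $F\in\F_j$. Moreover $z$ lies in $Q$ and on the plane of $F$, so $z\in F\subseteq\conv B_j$. Hence $x\in\conv(B_j\cup A_j)$, which proves~\eqref{eq:hull}.

\medskip
\textbf{$A$ is feasible.}
Suppose that some $q\in P$ lies in $\conv(A\setminus\{q\})$, where $q\in A$ if the problem is \lcs.

Assume first that $q\notin Q$. Applying~\eqref{eq:hull} to $A\setminus\{q\}$ gives an index $j$ with $\vis_B(q)\subseteq\F_j$ and $q\in\conv((B_j\cup A_j)\setminus\{q\})$. If $q\in A$, the first property forces $q\in A_j$. In both problems, this contradicts the feasibility of $B_j\cup A_j$.

Assume now that $q\in Q$. Then $q\in B$, either because $A\cap Q=B$ or because $B$ is empty convex. By general position, $q$ is interior to $\conv A$. So each facet of $B$ containing $q$ is seen by a point of $A$, and belongs to one of $\F_1,\dots,\F_s$. These facets form a connected set, so they all belong to the same $\F_j$. In particular $q\in B_j$. Take a plane meeting $Q$ only in $q$, and on it two distinct points with midpoint $q$. If they are close enough to $q$, they lie in $(\conv A)\setminus Q$ and only see facets containing $q$. By~\eqref{eq:hull}, both lie in $\conv(B_j\cup A_j)$. Thus $q$ is not a vertex of that polytope, a contradiction.
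\end{proof}

The next lemma keeps the description of the subproblems short.

\begin{lemma}\label{lem:local}
Let $\F$ be a nonempty set of at most $10$ facets of $B$, and let $B[\F]$ be the set of vertices of the facets in $\F\cup\partial\F$. Then $4\le|B[\F]|\le120$, the members of $\F$ are facets of $B[\F]$, and $U(B[\F],\F)=U(B,\F)$.
\end{lemma}
\begin{proof}
The set $\F\cup\partial\F$ has between $4$ and $40$ triangles, and they are all facets of $B[\F]$. Each facet of $\F$ keeps its three neighbors, so $\partial\F$ is the same for $B$ and for $B[\F]$. Both sets thus consist of the points of $P$ that see some facet of $\F$ and no facet of $\partial\F$.
\end{proof}

\subsection{Partitioning a solution}

A \emph{state} is a pair $(B,\F)$, where $B$ is feasible, $4\le|B|\le120$, and $\F$ is a set of facets of $B$. A \emph{solution} of that state is a set $A\subseteq U(B,\F)$ such that $B\cup A$ is feasible.

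\begin{lemma}\label{lem:sample}
There is an absolute constant $C_0$ such that, for every $\rho\ge2$, there is an integer $r$ with the following property. Let $A$ be a solution of a state $(B,\F)$, of size $k\ge2r$. Then there are a set $R\subseteq A$ of size $r$, pairwise separated nonempty sets $\F_1,\dots,\F_s$ of at most $10$ facets of $B\cup R$ each, and sets $A_j\subseteq A\cap U(B\cup R,\F_j)$, such that
\begin{itemize}
\item $\sum_j|A_j|\ge k/C_0$, and $1\le|A_j|\le k/\rho$ for every $j\in[s]$, and
\item $U(B\cup R,\F_j)\subseteq U(B,\F)$ for every $j\in[s]$.
\end{itemize}
\end{lemma}
\begin{proof}
We use random sampling in the manner of Clarkson and Shor~\cite{CS89}. Take $r\ge720$, let $R$ be a uniformly random $r$-subset of $A$, and set $B'=B\cup R$.

\medskip
\textbf{Many points see few facets.}
Let $a$ be uniform in $A\setminus R$, and let $\deg(a)$ be its degree in the polytope $\conv(B'\cup\{a\})$. Adding $a$ to $B'$ destroys the facets of $\vis_{B'}(a)$ and creates $\deg(a)$ facets. As $B'\cup\{a\}$ is in convex position, the number of facets increases by two. So $|\vis_{B'}(a)|=\deg(a)-2$.

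The degrees of that polytope sum to less than $6(r+121)$. Given the set $R\cup\{a\}$, the point $a$ is uniform in it. The expectation of $\deg(a)$ is thus at most $6(r+121)/(r+1)\le7$. Call $a$ \emph{light} if it sees at most $10$ facets of $B'$. By Markov's inequality, $a$ is light with probability at least $1/2$. Hence, with probability at least $1/3$ over $R$, at least a quarter of $A\setminus R$ is light.

By the $\varepsilon$-net theorem~\cite{HW87}, if $r$ is large enough in terms of $\rho$, then with probability more than $2/3$ the set $R$ meets every open halfspace containing more than $k/\rho$ points of $A$. Fix $R$ with both properties. There are at least $k/8$ light points, and each facet of $B'$ is seen by at most $k/\rho$ points of $A$.

\medskip
\textbf{Coloring the conflicts.}
Group the light points $a$ by the set $\vis_{B'}(a)$. This set is nonempty, so each group has at most $k/\rho$ points. Two groups \emph{conflict} if their sets of facets are not separated. These sets are connected and have size at most $10$. So all the sets conflicting with a given one lie within distance $19$ of a fixed facet, in an adjacency graph of degree $3$. The conflict graph thus has maximum degree at most an absolute constant $\Delta_0$. Properly color it with $\Delta_0+1$ colors. Let $A_1,\dots,A_s$ be the groups of a color class with the most points, and $\F_1,\dots,\F_s$ their sets of facets. The first item holds with $C_0=8(\Delta_0+1)$.

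\medskip
\textbf{The new regions lie in the old one.}
Let $a\in A_j$ and $y\in U(B',\F_j)$. No point of $A$ sees a facet of $\partial\F$. So the members of $\partial\F$ are still facets of $B'$, and none is in $\F_j=\vis_{B'}(a)$. Therefore $y$ sees none of them. Besides, $a$ and $y$ see a common facet of $B'$, so $[a,y]$ avoids $\conv B'\supseteq\conv B$. Lemma~\ref{lem:segment} gives $y\in U(B,\F)$.
\end{proof}

\subsection{The dynamic program}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $r$ be given by Lemma~\ref{lem:sample} for $\rho=C_0^{1/\varepsilon}$.

\medskip
\textbf{Algorithm.}
A \emph{branching} of a state $(B,\F)$ consists of
\begin{itemize}
\item a solution $R$ of that state with $1\le|R|\le r$, and
\item pairwise separated nonempty sets $\F_1,\dots,\F_s$ ($s\ge0$) of at most $10$ facets of $B\cup R$ each, such that $U(B\cup R,\F_j)\subseteq U(B,\F)$ for every $j$.
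\end{itemize}
Set $B_j=(B\cup R)[\F_j]$. By Lemma~\ref{lem:local}, $(B_j,\F_j)$ is a state, and
\[
U(B_j,\F_j)=U(B\cup R,\F_j)\subseteq U(B,\F)\setminus R.
\]
We can thus process the states by increasing $|U(B,\F)|$, and let $\Sol(B,\F)$ be a largest set
\[
R\cup\Sol(B_1,\F_1)\cup\dots\cup\Sol(B_s,\F_s)
\]
over all branchings, or the empty set if there is no branching. This union is disjoint. By induction and Lemma~\ref{lem:glue}, it is a solution of $(B,\F)$. We output a largest set of the form $B\cup\Sol(B,\F)$. There are $O(n^{120})$ states with $O(n^r)$ branchings each, so the running time is polynomial.

\medskip
\textbf{Approximation guarantee.}
We show by induction on $k\ge1$ that a state with a solution $A$ of size $k$ satisfies $|\Sol(B,\F)|\ge k^{1-\varepsilon}/(2r)$. If $k<2r$, the branching with one point of $A$ and $s=0$ is enough. Otherwise, consider the branching given by Lemma~\ref{lem:sample}. Each $A_j$ is a solution of $(B_j,\F_j)$, since $B_j\cup A_j\subseteq B\cup A$. Hence
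\[
2r\,|\Sol(B,\F)|\ \ge\ \sum_j|A_j|^{1-\varepsilon}\ \ge\ \Big(\frac{\rho}{k}\Big)^{\varepsilon}\sum_j|A_j|\ \ge\ \frac{\rho^\varepsilon}{C_0}\,k^{1-\varepsilon}\ =\ k^{1-\varepsilon}.
\]
Finally, let $B$ consist of four points of an optimum solution, and $\F$ of its four facets. The other $\OPT-4$ points form a solution of this state. The output thus has size $\Omega(\OPT^{1-\varepsilon})$.
\end{proof}

\section{Approximation algorithms for semialgebraic graphs}\label{sec:semi}

\subsection{From splitting to approximating}

We isolate the property that the algorithm needs, as we will use it twice. Let $s\ge2$ and $T\ge1$ be integers, and $\lambda\ge s$. A graph $G$ with vertex set $V\subset\Q^d$ is \emph{$(s,\lambda,T)$-splittable} if, for every independent set $I$ with $|I|\ge T$, there are $s$ pairwise disjoint and pairwise anticomplete $T$-simple subsets of $V$, each containing at least $|I|/\lambda$ vertices of $I$. It is crucial that these sets are anticomplete in the whole of $G$, so that any solutions found inside them can be combined.

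\begin{lemma}\label{lem:framework}
Fix $d,s,\lambda,T$, and $\beta<\log s/\log\lambda$. There is a polynomial-time algorithm that, given an $(s,\lambda,T)$-splittable graph $G$ on $V\subset\Q^d$, returns an independent set of size $\Omega(\alpha(G)^\beta)$.
\end{lemma}
\begin{proof}
Let $\varphi:\R^d\to\R^D$ map a point to the values of all nonconstant monomials of degree at most $T$. Call \emph{range} a subset of $V$ whose image is a trace of $\varphi(V)$. Let $\X_m$ be the family of Boolean combinations of at most $m$ ranges. Every $T$-simple set is in $\X_T$. For fixed $m$, the family $\X_m$ can be listed in polynomial time. We set $b=2D+1$ and $\kappa=D(D+2)$.

\medskip
\textbf{Simplifying a set.}
We claim that every $X\in\X_m$ is the union of at most $(m+2D)^\kappa$ members of $\X_b$. Choose $m$ halfspaces defining $X$ whose boundaries avoid $\varphi(V)$. These boundaries cut $\R^D$ into at most $(m+1)^D$ open regions. The vertices mapped to the closure of one region are all in $X$ or all outside $X$.

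Intersect such a closure with a box containing $\varphi(V)$. We get a polytope defined by $m+2D$ inequalities, hence with at most $(m+2D)^D$ vertices. By Carath\'eodory's theorem, it is a union of at most $(m+2D)^{D(D+1)}$ simplices. A simplex of any dimension in $\R^D$ is an intersection of at most $b$ closed halfspaces. The claim follows.

\medskip
\textbf{Algorithm.}
For an integer $L$, let $m=b+LT$ and $\Lambda=\lambda^L(m+2D)^\kappa$. As $L$ grows, $L\log s/\log\Lambda$ tends to $\log s/\log\lambda$. We fix $L$ such that it is at least $\beta$.

We process the nonempty sets $X\in\X_m$ by increasing size. We let $\Sol(X)$ be a largest set among the following:
\begin{itemize}
\item a single vertex of $X$;
\item $\Sol(X')$, for a nonempty $X'\in\X_m$ with $X'\subsetneq X$;
\item $\Sol(X_1)\cup\dots\cup\Sol(X_s)$, for nonempty subsets $X_1,\dots,X_s\in\X_m$ of $X$ that are pairwise disjoint and pairwise anticomplete.
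\end{itemize}
By induction, $\Sol(X)$ is an independent subset of $X$. We output $\Sol(V)$. This takes time $|\X_m|^{s+1}n^{O(1)}$ once $\X_m$ is listed.

\medskip
\textbf{Approximation guarantee.}
We show by induction on $i\ge0$ that every $X\in\X_b$ with $\alpha(G[X])\ge T\Lambda^i$ satisfies $|\Sol(X)|\ge s^{Li}$. This is clear for $i=0$.

For $i\ge1$, we build a complete $s$-ary tree of subsets of $V$, with root $X$ and depth $L$. A node $X'$ at depth $\ell$ will belong to $\X_{b+\ell T}$ and contain an independent set of size at least $T\Lambda^i/\lambda^\ell\ge T$. If $\ell<L$, we apply splittability to this independent set, and get $T$-simple sets $Y_1,\dots,Y_s$. The children of $X'$ are $X'\cap Y_1,\dots,X'\cap Y_s$, and they have the required properties.

By the claim, each leaf contains a member of $\X_b$ with independence number at least
\[
\frac{T\Lambda^i}{\lambda^L(m+2D)^\kappa}=T\Lambda^{i-1}.
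\]
By the induction hypothesis and the second rule, each leaf gets a solution of size at least $s^{L(i-1)}$. Applying the third rule up the tree gives $|\Sol(X)|\ge s^{Li}$.

As $V\in\X_b$, we conclude that $|\Sol(V)|\ge s^{-L}(\alpha(G)/T)^\beta$ whenever $\alpha(G)\ge T$. If $\alpha(G)<T$, a single vertex is enough.
\end{proof}

\subsection{Splitting a semialgebraic graph}

The next lemma applies to every large vertex subset, independent or not.

\begin{lemma}\label{lem:split}
For all $d,t$ and $0<\beta<1/d$, there are $s\ge2$, $\lambda\ge s$ and $T$ with $\log s/\log\lambda>\beta$ such that the following holds. Given a semialgebraic digraph of complexity $t$ in $\R^d$, one can compute in polynomial time a representation of it on a set $V\subset\Q^d$ with this property: for every $I\subseteq V$ with $|I|\ge T$, there are $s$ pairwise disjoint and pairwise homogeneous $T$-simple subsets of $V$, each containing at least $|I|/\lambda$ vertices of $I$.
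\end{lemma}
\begin{proof}
Let $C$ be as in Theorem~\ref{thm:poly}. For an integer $r$, set $s=\lceil r^{1/d}/(32tC)\rceil$ and $\lambda=8Cr$. We fix $r$ large enough that $s\ge2$ and $\log s/\log\lambda>\beta$.

\medskip
\textbf{The representation.}
Add to every polynomial $f_a$ a positive constant smaller than all the nonzero values $|f_a(x,y)|$ with $x,y\in V$. The digraph is unchanged, and now no $f_a$ vanishes on $V\times V$. There is thus a rational $\xi>0$, of polynomial bit length, such that moving the points by at most $\xi$ in each coordinate preserves all these signs. We apply Lemma~\ref{lem:perturb} with this $\xi$ and $E=\lceil Cr^{1/d}\rceil$. Let $M=\binom{E+d}{d}$.

\medskip
\textbf{The sets.}
Let $I\subseteq V$ with $|I|\ge\max(4M,r)$, and let $g$ be given by Theorem~\ref{thm:poly}. Fewer than $M\le|I|/4$ points of $I$ lie on $Z(g)$. The cells with fewer than $|I|/(4Cr)$ points of $I$ hold at most $|I|/4$ points in total. The other cells $\tau_1,\dots,\tau_m$ thus hold at least half of $I$, and so $m\ge r/2$.

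For $y\in\R^d$, let $\mathrm{cr}(y)$ be the set of indices $j$ such that one of the $2t$ polynomials $f_a(y,\cdot)$, $f_a(\cdot,y)$ has a zero in $\tau_j$. If $y\in V$, these polynomials are nonzero, so $|\mathrm{cr}(y)|\le2tCr^{1-1/d}$. Apply Lemma~\ref{lem:select} to the sets $I\cap\tau_j$. After dropping extra indices, we get a set $J$ of size $s$. For $j\in J$, define
\[
Y_j=\{y\in V\cap\tau_j:\ \mathrm{cr}(y)\cap J\subseteq\{j\}\}.
\]
These sets are pairwise disjoint, and each contains at least $|I|/\lambda$ vertices of $I$. The cells have bounded complexity, and so do the sets $\{y: l\in\mathrm{cr}(y)\}$, which are obtained by projection. Hence the $Y_j$ are $T$-simple for some $T\ge\max(4M,r)$ depending only on $d,t,r$.

Finally, let $y,y'\in Y_j$ and $z,z'\in Y_l$ with $j\ne l$. The polynomial $f_a(y,\cdot)$ has no zero in the connected set $\tau_l$, and $f_a(\cdot,z')$ has none in $\tau_j$. So $f_a(y,z)$, $f_a(y,z')$, and $f_a(y',z')$ have the same sign. As this holds for all $a$ and all ordered pairs $(j,l)$, the sets are pairwise homogeneous.
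\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
We may assume $\varepsilon<1/d$. Two homogeneous sets that both meet the same independent set are anticomplete. So Lemma~\ref{lem:split}, with $\beta=1/d-\varepsilon$, makes the graph $(s,\lambda,T)$-splittable, and Lemma~\ref{lem:framework} applies.
\end{proof}

\section{From points to flags: the case of \lcs in $\R^d$}

Convex position is a condition on $(d+2)$-tuples of points. It becomes a condition on pairs once each point carries a halfspace witnessing that it is extreme. Theorem~\ref{thm:semi} would then give the exponent $1/(2d+1)-\varepsilon$. We do better because each of these halfspaces contains a single point of the solution.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
For each nonempty trace of $P$, compute a rational closed halfspace that realizes it and whose boundary avoids $P$. A \emph{flag} is a pair $(p,H)$, where $H$ is one of these halfspaces and $p\in P\cap H$. Let $G$ be the graph on the flags where distinct $(p,H)$ and $(p',H')$ are adjacent if $p\in H'$ or $p'\in H$. It has polynomial size.

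The points of an independent set of flags are distinct and in convex position. Conversely, each point of a convex subset is cut off from the others by a halfspace. So $\alpha(G)=\OPT$, and it suffices to find a large independent set in $G$.

By Lemma~\ref{lem:perturb} with $E=1$, we move $P$ into general position without any point crossing the boundary of one of our halfspaces. This does not change $G$. We view a flag as the point of $\Q^{2d+1}$ made of the coordinates of $p$ and the coefficients of an inequality defining $H$. Let $C$ be as in Theorem~\ref{thm:shallow}. For an integer $r$, set
\[
s=\Big\lceil\frac{r^{1/\lfloor d/2\rfloor}}{8C^2\log r}\Big\rceil\qquad\text{and}\qquad\lambda=2Cr.
\]
We fix $r$ large enough that $s\ge2$ and $\log s/\log\lambda>1/\lfloor d/2\rfloor-\varepsilon$. By Lemma~\ref{lem:framework}, it remains to show that $G$ is $(s,\lambda,T)$-splittable for some constant $T$.

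Let $I$ be an independent set of $k\ge2r$ flags, and $S$ the set of their points. Theorem~\ref{thm:shallow} gives parts $S_1,\dots,S_m$, with $m\ge r/C$, and simplices $\sigma_1,\dots,\sigma_m$. Let $I_j$ consist of the flags of $I$ whose point is in $S_j$. For $(p,H)\in I$, let $\mathrm{cr}(p,H)$ be the set of indices of the simplices met by the boundary of $H$. Since $H\cap S=\{p\}$, this set has size at most $Cr^{1-1/\lfloor d/2\rfloor}\log r$. Lemma~\ref{lem:select} gives a set $J$ of $s$ indices. For $j\in J$, define
\[
Y_j=\{(p,H)\in V(G):\ p\in\sigma_j,\ \text{and } H\cap\sigma_l=\emptyset\text{ for every } l\in J\setminus\{j\}\}.
\]
These sets are $T$-simple for some $T\ge2r$ depending only on $d$ and $r$.

If $(p,H)\in Y_j$ and $(p',H')\in Y_l$ with $j\ne l$, then $p'\notin H$ and $p\notin H'$. The two flags are thus distinct and nonadjacent. So the sets $Y_j$ are pairwise disjoint and pairwise anticomplete.

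Finally, let $(p,H)\in I_j$ satisfy $\mathrm{cr}(p,H)\cap J\subseteq\{j\}$, and let $l\in J\setminus\{j\}$. The convex set $\sigma_l$ avoids the boundary of $H$, and contains a point of $S_l$, which is outside $H$. So $\sigma_l$ avoids $H$, and $(p,H)\in Y_j$. Therefore $|Y_j\cap I|\ge|I_j|/2\ge k/\lambda$.
\end{proof}

\section{Technical generalizations}\label{sec:general}

A class $\Pi$ of digraphs is \emph{hereditary} if it is closed under isomorphism and induced subdigraphs. It is \emph{closed under substitution} if it contains every digraph with a partition into pairwise homogeneous sets such that each part, as well as the quotient, is in $\Pi$. Here the \emph{quotient} is the digraph induced by one vertex of each part. Edgeless graphs, complete graphs, perfect graphs, and acyclic digraphs are examples.

\begin{theorem}\label{thm:pi}
Fix $d,t,\varepsilon$, and a hereditary class $\Pi$ that is closed under substitution and contains the one-vertex digraph. Given a semialgebraic digraph of complexity $t$ in $\R^d$, one can find in polynomial time an induced subdigraph in $\Pi$ with $\Omega(\OPT^{1/d-\varepsilon})$ vertices, where $\OPT$ is the largest order of such a subdigraph.
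\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:split}, and run the algorithm of Lemma~\ref{lem:framework} with one change. In the third rule, we ask that $X_1,\dots,X_s$ be pairwise homogeneous with quotient in $\Pi$. As $s$ is fixed, membership in $\Pi$ is read from a finite table. Since $\Pi$ is closed under substitution, every $\Sol(X)$ induces a member of $\Pi$.

In the analysis, we replace independent sets by sets $I$ inducing a member of $\Pi$. Their subsets also do. The children of a node are pairwise homogeneous and all meet the set $I$ that was split. So their quotient is induced by a subset of $I$, and the third rule applies to them. The rest is unchanged.
\end{proof}

For instance, non-vertical lines in $\R^3$ have four parameters (after a generic rotation about the vertical axis), and ``passing above'' is a semialgebraic relation. We can thus find $\Omega(\OPT^{1/4-\varepsilon})$ lines with no depth cycle.

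Nonnegative vertex weights only cost a logarithmic factor. Let $w_1\ge\dots\ge w_k$ be the weights in an optimum solution, $W$ their sum, and $\beta=1/d-\varepsilon$. Some $i$ satisfies $iw_i\ge W/(1+\ln k)$. Running the algorithm on the vertices of weight at least $w_i$ yields weight $\Omega(w_ii^\beta)=\Omega\big(W/(k^{1-\beta}(1+\ln k))\big)$, and we can try every threshold.

\section{Limits}

We now prove Theorem~\ref{thm:hard}. By the sparsification lemma, the ETH implies that \textsc{3-SAT} on $m$ clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ01}. We use the quasi-linear PCP theorem.

\begin{theorem}[\cite{BS08,Din07}]\label{thm:pcp}
There are constants $\eta,c>0$ and a polynomial-time algorithm that turns a 3-CNF formula with $m$ clauses into a 3-CNF formula $\psi$ with $N=O(m\log^cm)$ clauses, as follows. If the input is satisfiable, so is $\psi$. Otherwise, every assignment violates at least $\eta N$ clauses of $\psi$.
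\end{theorem}

We also need that graphs of polynomial minimum degree contain many well-connected vertices. Stronger statements are known, in terms of short subdivisions of cliques~\cite{KP88,Dvo07}. We include a direct proof of the version that we use.

\begin{lemma}\label{lem:link}
For every $\gamma>0$, there is $\mu>0$ such that the following holds for all large enough $q$. Every graph with at most $q$ vertices and minimum degree at least $q^\gamma$ has at least $q^\mu$ vertices, any two of which are adjacent or are joined by at least $q^\mu$ internally disjoint paths of length at most $(\log\log q)/\mu$.
\end{lemma}
\begin{proof}
Let $\theta=\gamma/2$, and choose a nonempty subgraph $H$ maximizing $|E(H)|/|V(H)|^{1+\theta}$. Let $h=|V(H)|$ and $\delta=|E(H)|/h$. Comparing with the whole graph gives $h>\delta\ge q^\theta/2$. By maximality, $H$ has minimum degree at least $\delta$, and any $xh$ of its vertices span at most $\delta hx^{1+\theta}$ edges.

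Let $W\subseteq V(H)$ with $|W|\le\delta/2$, and let $v\in V(H)\setminus W$. Let $x_ih$ be the size of the ball of radius $i$ around $v$ in $H-W$. Each vertex of that ball has at least $\delta/2$ neighbors in the next ball. So $\delta x_ih/4\le\delta hx_{i+1}^{1+\theta}$, that is,
\[
\log\frac1{x_{i+1}}\le\frac{\log(1/x_i)+2}{1+\theta}.
\]
By induction, $\log(1/x_i)\le2/\theta+(1+\theta)^{-i}\log q$. Set $\rho=\lceil\log_{1+\theta}\log q\rceil$ and $K=\lceil2^{1+2/\theta}\rceil$. Every ball of radius $\rho$ in $H-W$ then has at least $h/K$ vertices.

Let $w=\lceil q^{\theta/2}\rceil$. Call two vertices of $H$ \emph{linked} if they are adjacent or joined by $w$ internally disjoint paths of length at most $2\rho$. If they are not linked, take a maximal family of internally disjoint such paths. Their at most $2\rho w$ internal vertices meet the interior of every path of length at most $2\rho$ between the two vertices.

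Suppose that $v_0,\dots,v_K$ are pairwise not linked. Let $W$ consist of these vertices and of the above sets for all their pairs. For large $q$, we have $|W|\le\delta/2$. For each $i$, consider the ball of radius $\rho$ around $v_i$ in $H-(W\setminus\{v_i\})$. Two of these $K+1$ balls intersect. This gives a path of length at most $2\rho$ between their centers whose interior avoids $W$, a contradiction.

By the Ramsey bound $R(a,K+1)\le a^K$, there are thus $\lfloor h^{1/K}\rfloor$ pairwise linked vertices. The lemma follows for $\mu$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Start from a 3-CNF formula with $m$ clauses, where $m$ is large, and let $\psi$ be given by Theorem~\ref{thm:pcp}. Repeating all its clauses equally often, we may assume $N\ge m$. Let $\mu$ be given by Lemma~\ref{lem:link} for $\gamma=\varepsilon$. Let $u$ be the least power of two that is at least $\log^{c+1}N$, and set
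\[
q=2^{\lceil\sqrt{\log N}\rceil}\qquad\text{and}\qquad\ell=\lceil(\log\log q)/\mu\rceil.
\]
Then $q^{2\ell}\le N$, $u^\ell=q^{o(1)}$, and $N/u=o(m)$.

\medskip
\textbf{Construction.}
Let $\mathcal W$ be the set of the $q^{2\ell}$ polynomials of degree less than $2\ell$ over the field $\mathbb F_q$. Fix $Z\subseteq\mathbb F_q$ of size $q/u$. We say that $a\in\mathbb F_q$ is \emph{active} for $\omega\in\mathcal W$ if $\omega(a)\in Z$. For a uniformly random $\omega$, these $q$ events have probability $1/u$ and are $2\ell$-wise independent.

Assign to each clause $C$ of $\psi$ a polynomial $\omega_C\in\mathcal W$, using each polynomial at most $2N/|\mathcal W|$ times. The \emph{block} of $a\in\mathbb F_q$ is the set of clauses $C$ such that $a$ is active for $\omega_C$. It has at most $2N/u$ clauses. A \emph{label} of $a$ is an assignment of the variables occurring in its block that satisfies all the clauses of the block. There are at most $\Lambda:=2^{\lceil6N/u\rceil}$ of them. Two labels \emph{agree} if they coincide on their common variables.

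Number the elements of $\mathbb F_q$ from $0$ to $q-1$, and the labels of each element starting from $0$. Encode the label number $i$ of the element number $a$ by the rational $a+i/(2\Lambda)$. Two codes differ by a positive amount less than $1/2$ exactly when they encode distinct labels of the same element.

Fix disjoint sets $A_1,\dots,A_d\subseteq\mathbb F_q$ of size $\lfloor q/d\rfloor$. The vertices of $G$ are the points $(x_1,\dots,x_d)$ such that $x_j$ encodes a label of an element of $A_j$, and these $d$ labels pairwise agree. Adjacency is as in the statement. There are at most $(q\Lambda)^d$ vertices, and $G$ is built in time $2^{o(m)}$.

\medskip
\textbf{If $\psi$ is satisfiable, then $\alpha(G)\ge\lfloor q/d\rfloor^d$.}
Label every element by the restriction of one satisfying assignment. Each tuple of $A_1\times\dots\times A_d$ then gives a vertex, and these vertices are pairwise nonadjacent.

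\medskip
\textbf{If $\psi$ is unsatisfiable, then $\alpha(G)\le q^{1+(d-1)\varepsilon}$.}
Suppose that $I$ is a larger independent set. Each element of $\mathbb F_q$ occurs in $I$ with at most one label. Let $\Gamma$ be the graph on the elements that occur, two being adjacent if they occur in a common vertex of $I$. Adjacent elements have agreeing labels, and distinct vertices of $I$ give distinct $d$-cliques of $\Gamma$.

If every subgraph of $\Gamma$ had a vertex of degree less than $q^\varepsilon$, then $\Gamma$ would have at most $q\cdot q^{(d-1)\varepsilon}$ cliques of size $d$. So Lemma~\ref{lem:link} applies to a subgraph of $\Gamma$. Let $S$ consist of $\lceil8u/\eta\rceil\le q^\mu$ of the vertices that it provides. Call $\omega\in\mathcal W$ \emph{good} if
\begin{itemize}
\item some element of $S$ is active for $\omega$, and
\item any two elements of $S$ are joined in $\Gamma$ by a path whose internal vertices are all active for $\omega$.
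\end{itemize}

By Chebyshev's inequality, if the probabilities of some pairwise independent events sum to $p$, then none of them occurs with probability at most $1/p$. For a random $\omega$, the first condition thus fails with probability at most $u/|S|\le\eta/8$. Two nonadjacent elements of $S$ are joined by at least $q^\mu$ internally disjoint paths with at most $\ell$ internal vertices. The events that their interiors are active are pairwise independent, and each has probability at least $u^{-\ell}$. So the second condition fails with probability at most $|S|^2u^\ell/q^\mu\le\eta/8$. Call a clause $C$ \emph{good} if $\omega_C$ is. At most $\eta N/2$ clauses are not good.

For each good clause $C$, choose $b_C\in S$ that is active for $\omega_C$. The label of $b_C$ satisfies $C$. We claim that if two good clauses $C,C'$ share a variable $x$, then the labels of $b_C$ and $b_{C'}$ give $x$ the same value. Indeed, if $b_C\ne b_{C'}$, take a path between them whose internal vertices are active for $\omega_C$. The block of $b_{C'}$ contains $C'$, and the blocks of all the other vertices of the path contain $C$. So every label along the path assigns $x$, and consecutive labels agree.

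Hence a single assignment satisfies all the good clauses. It violates fewer than $\eta N$ clauses, which contradicts Theorem~\ref{thm:pcp}.

\medskip
\textbf{Conclusion.}
Suppose that a polynomial-time algorithm finds an independent set of size $\Omega(\alpha(G)^{1/d+\varepsilon})$. If $\psi$ is satisfiable, its output has size $\Omega(q^{1+d\varepsilon})$, which exceeds $q^{1+(d-1)\varepsilon}$ for large $m$. If $\psi$ is unsatisfiable, no independent set is that large. This decides \textsc{3-SAT} in time $2^{o(m)}$, and the ETH fails.
\end{proof}

\end{document}
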